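\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\M}{\operatorname{M}}
\newcommand{\ot}{\otimes}
\newcommand{\de}{\delta}
\newcommand{\deh}{\hat{\delta}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\io}{\iota}
\newcommand{\eps}{\varepsilon}
\newcommand{\Si}{\Sigma}
\newcommand{\B}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Mh}{\hat{M}}
\newcommand{\Sh}{\hat{S}}
\newcommand{\Sc}{\check{S}}
\newcommand{\Jh}{\hat{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
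\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cst}{C$^*$}

\begin{document}
\begin{center}
{\Large\bf Regularity and semi-regularity of extensions\\[1mm] of locally compact quantum groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give necessary and sufficient conditions for an arbitrary extension of locally compact quantum groups to be regular or semi-regular. For a matched pair of locally compact groups, it follows that the criterion of Baaj, Skandalis and Vaes holds with arbitrary measurable cocycles. We then prove that semi-regularity is automatic as soon as one of the two groups is compactly generated. In the opposite direction, we construct quantum groups whose crossed product by the translation action is simple and not of type I: every stabilized UHF algebra occurs.
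\end{abstract}

\section{Introduction}

When is an extension of two quantum groups regular? A locally compact (l.c.) quantum group $(M,\de)$ in the sense of \cite{KV1,KV2} comes with two \cst-algebras $S$ and $\Sh$ on a Hilbert space $H$. Their products span the crossed product $S \rtimes_{\rm r} \Sh$ of the translation action. For a group, this is the algebra of compact operators, a fact on which Takesaki-Takai duality rests. In general, the quantum group is \emph{regular} \cite{BS} when the crossed product equals $\K(H)$, and \emph{semi-regular} \cite{B} when it contains $\K(H)$.

Baaj, Skandalis and Vaes \cite{BSV} discovered that both properties can be lost in a split extension of a group by a group dual. Such an extension is the bicrossed product of a \emph{matched pair}: two closed subgroups $G_1,G_2$ of a l.c.\ group $G$, with trivial intersection and with $G_1G_2$ of full measure. By Theorem~3.11 of \cite{BSV}, it is regular exactly when $G_1G_2=G$, and semi-regular exactly when $G_1G_2$ is open. Adelic groups then gave the first non-semi-regular examples. For matchings of two quantum groups with trivial cocycles, Baaj and Vaes found a similar criterion, in which the double crossed product plays the role of $G$ (see \cite{BV}, Section~9). The extensions of Vaes and Vainerman \cite{VV} are more general. The cleft ones already involve cocycles that are only measurable \cite{BSV2}, and for an arbitrary extension no double crossed product is available.

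Our main result, Theorem~\ref{main}, settles the question for all extensions. Let $A$ be the \cst-algebra of the quotient and let $D$ be the space obtained by smoothing $A$ under the adjoint action of the dual of $(M,\de)$. We prove that \emph{the extension is regular if and only if the normal subgroup is regular and $D=A$, and that it is semi-regular if and only if the normal subgroup is semi-regular and $A \cap D \neq \{0\}$}. No splitting or cleftness is assumed. When the normal subgroup is trivial, we recover Proposition~5.6 of \cite{BSV}, which is the origin of the space $D$. For a matched pair of groups with arbitrary cocycles, we find $A=C_0(G_1)$ and $D=C_0(G/G_2)$. So, the criterion of \cite{BSV} holds for every cocycle bicrossed product (Theorem~\ref{cocycle}).

It remains to understand when $G_1G_2$ can fail to be open. For Lie groups it cannot, by a differentiability argument \cite{BSV,VV2}. We show in Theorem~\ref{compgen} that \emph{$G_1G_2$ is open whenever one of $G_1$, $G_2$ and $G$ is compactly generated}, and that a totally disconnected counterexample has to involve infinitely many primes. This explains the appearance of adeles. Differentiability is replaced by a statement on finite permutation groups: in a transitive group with bounded composition factors, a subgroup with an almost full orbit is transitive.

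Finally, semi-regularity can fail in a stronger way than in the adelic $ax+b$ examples of \cite{BSV}, whose crossed products have many ideals. In Proposition~\ref{uhf}, we realize \emph{every stabilized UHF algebra as $S \rtimes_{\rm r} \Sh$}.

\medskip
Section~\ref{sec.prelim} fixes the notation. General extensions are treated in Section~\ref{sec.ext} and matched pairs of groups in Section~\ref{sec.groups}. The examples are in Section~\ref{sec.ex}. Section~\ref{sec.concl} contains some consequences and two questions that we leave open.

\section{Preliminaries} \label{sec.prelim}

L.c.\ groups are assumed to be second countable. We write $[\cX]$ for the closed linear span of $\cX$, $\B(H)$ and $\K(H)$ for the bounded and the compact operators, and $\Si$ for the flip. Inside brackets, $\om$ runs through all normal functionals. The span $[(\om \ot \io)(\cX)]$ does not change when $\cX$ is multiplied on either side by $\K(H) \ot 1$. We use this without further comment.

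For a non-degenerate \cst-algebra $C \subset \B(H)$, we regard $\M(C)$ as a subalgebra of $\B(H)$. A map from a set of operators to $\M(C)$ is called \emph{strict} if, on bounded sets, it is continuous from the strong$^*$ to the strict topology. A strict unital $^*$-homomorphism is non-degenerate on each non-degenerate \cst-subalgebra of its domain, as one sees with an approximate unit. If $[C_1C_2]=C_2$, the inclusion $\M(C_1) \subset \M(C_2)$ is strictly continuous on bounded sets.

\subsection{The regular representation}

We follow the conventions of \cite{BSV}, Section~2. Let $V \in \M(\Sh \ot S)$ be the right regular representation of $(M,\de)$ on $H$. Put $\Mh = \Sh''$ and $\K=\K(H)$. Then
$$\de(x) = V(x \ot 1)V^* \; , \quad \deh(y) = V^*(1 \ot y)V \; , \quad (\io \ot \de)(V) = V_{12}V_{13} \; .$$
We have $[(\K \ot 1)\de(S)] = \K \ot S$, and likewise for $\Sh$. The modular conjugations $J$ and $\Jh$ commute up to a scalar and satisfy
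$$JMJ=M' \; , \quad \Jh\Mh\Jh = \Mh' \; , \quad \Jh S \Jh = S \; , \quad J \Sh J = \Sh \; , \quad (J \ot \Jh)V(J \ot \Jh) = V^* \; .$$
Put $U=J\Jh$ and $\Sc = \Jh \Sh \Jh$. For $x \in M$, write $x^\circ = JxJ$. The left regular representation $W = \Si(U \ot 1)V(U^* \ot 1)\Si$ belongs to $\M(S \ot \Sc)$, and $\de(x) = W^*(1 \ot x)W$.

Let $\cC(V)$ be the set of slices $(\io \ot \om)(\Si V)$. By Proposition~2.6 of \cite{BSV} and its proof, $[S\Sh] \cong S \rtimes_{\rm r} \Sh$ is a \cst-algebra and $[\cC(V)] = U[S\Sh]U^*$. We will work with the \cst-algebra
$$B = \Jh [S \Sh] \Jh = [S \Sc] \; .$$
Thus regularity means $B = \K$ and semi-regularity means $\K \subset B$. Equation~(2.2) of \cite{BSV} says that, up to a scalar,
\begin{equation} \label{eq.flip}
\Si = Z (1 \ot U) V^* \; , \quad\text{where}\quad Z = (U \ot 1)V^*W^*(U \ot 1) \in \M(\K \ot B) \; .
\end{equation}
We also need the formula
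\begin{equation} \label{eq.B}
B = [(\io \ot \om)(V(\K \ot 1)V^*)] \; .
\end{equation}
To check it, let $\theta_\xi : \C \to H$ be the operator given by a vector $\xi$. The right hand side is spanned by the products $c^*c'$ of operators of the form $(\theta_\eta^* \ot 1)V^*(1 \ot \theta_\xi)$. These operators have closed span $\Jh[\cC(V)]J$. So the right hand side is $J[\cC(V)]J = B$.

\subsection{Extensions}

Objects with an index $i=1,2$ refer to a l.c.\ quantum group $(M_i,\de_i)$.

\begin{definition} \label{def.ext}
We call $(M,\de)$ an \emph{extension} with quotient $(M_1,\de_1)$ and normal subgroup $(M_2,\de_2)$ if we are given faithful, normal, unital $^*$-homomorphisms $\al : M_1 \to M$ and $\be : \Mh_2 \to \Mh$ that intertwine the comultiplications and satisfy
$$\al(M_1) = M \cap \be(\Mh_2)' \quad\text{and}\quad \be(\Mh_2) = \Mh \cap \al(M_1)' \; .$$
\end{definition}

These are the short exact sequences of \cite{VV}, Definition~3.2. Only the first equality is required there, and the second follows by the duality for coideals \cite{KS}. Given an extension, put
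$$A = \al(S_1) \; , \quad P = \be(\Mh_2)' \; , \quad X = (\io \ot \al)(V_1) \; , \quad Y = (\be \ot \io)(V_2) \; .$$
Morphisms intertwine the unitary antipodes \cite{JK}, so that $\Jh A \Jh = A$ and $JPJ=P$. In particular, $P$ contains $A$, $A^\circ$ and $\Mh'$. The formula $\ga(x) = Y(x \ot 1)Y^*$ defines a right action of $(M_2,\de_2)$ on $\B(H)$ with fixed point algebra $P$. The identities $(\io \ot \de)(X) = X_{12}X_{13}$ and $(\deh \ot \io)(Y) = Y_{13}Y_{23}$ can be written as
\begin{equation} \label{eq.XY}
V_{23}X_{12}V_{23}^* = X_{12}X_{13} \quad\text{and}\quad (\io \ot \ga)(V) = V_{12}Y_{13} \; .
\end{equation}
As $X$ is a representation of $V$, it belongs to $\M(\K(H_1) \ot S)$. Hence $[AS]=S$. Slicing the identity $(1 \ot a)W = W\de(a)$ gives $[A\Sc] = [\Sc A]$. So,
$$F = [A \Sc]$$
is a \cst-algebra. It is $\sigma$-weakly dense in $P$, by the second equality in Definition~\ref{def.ext}.

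Two faithful normal representations of a von Neumann algebra become unitarily equivalent after amplification. We can therefore fix a Hilbert space $\ell$ and unitaries $u_i : H_i \ot \ell \to H \ot \ell$ such that
$$u_1(x \ot 1)u_1^* = \al(x) \ot 1 \quad (x \in M_1) \; , \qquad u_2(y \ot 1)u_2^* = \be(y) \ot 1 \quad (y \in \Mh_2) \; .$$

\section{Regularity of extensions} \label{sec.ext}

Fix an extension and keep the above notation.

\begin{definition}
We put
$$D = [(\om \ot \io)(V(1 \ot A)V^*)] \quad\text{and}\quad E = [(\io \ot \om)\ga(\K)] \; .$$
\end{definition}

We will see that the position of $\K$ relative to $E$ is determined by the normal subgroup, and the position of $E$ relative to $B$ by the space $D$.

\begin{lemma} \label{lem.E}
We have $E \ot \K(\ell) = u_2(B_2 \ot \K(\ell))u_2^*$ and $[EB]=E$. If $\K \subset B$, then $\K \subset E \subset B$.
\end{lemma}
\begin{proof}
The first formula follows from $Y_{13} = (u_2 \ot 1)(V_2)_{13}(u_2^* \ot 1)$ and Equation~\eqref{eq.B} for $(M_2,\de_2)$. Write $\K_2 = \K(H_2)$. By Equation~\eqref{eq.XY},
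$$[\ga(S)(1 \ot \K_2)] = [(\om \ot \io \ot \io)(V_{12}Y_{13}(\K \ot 1 \ot \K_2))] = S \ot \K_2 \; .$$
Since $\ga$ is trivial on $\Sc$, we get $[\ga(B)(1 \ot \K_2)] = B \ot \K_2$. Hence, $[(\io \ot \om)\ga(B)] = B$ and
$$[EB] = [(\io \ot \om)(\ga(\K)(B \ot \K_2))] = [(\io \ot \om)\ga(\K B)] = E \; .$$
If $\K \subset B$, the first of these gives $E \subset B$ and the second gives $E \supset [E\K] = \K$.
\end{proof}

The next lemma is an automatic continuity statement. It adapts the usual proof that a representation of $V$ is a multiplier.

\begin{lemma} \label{lem.cont}
Let $K$ be a Hilbert space and let $R,R'$ be unitaries on $K \ot H$. The set of all $T \in \B(K) \ot \al(M_1)$ with $(\io \ot \de)(T) = R_{12}T_{13}R'_{12}$ is contained in $\M(\K(K) \ot A)$, and the inclusion map is strict.
\end{lemma}
\begin{proof}
The unitary $\tilde X = (u_1 \ot 1)X_{13}(u_1^* \ot 1)$ belongs to $\M(\K(H \ot \ell) \ot A)$. It satisfies $\tilde X (a \ot 1 \ot 1)\tilde X^* = \de(a)_{13}$ for $a \in \al(M_1)$. So, on $K \ot H \ot \ell \ot H$,
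$$T_{14} = R_{12}^* \; \tilde X_{234} \; T_{12} \; \tilde X_{234}^* \; (R'_{12})^* \; .$$
Every factor on the right belongs to $\M(\K(K \ot H \ot \ell) \ot A)$, and $T \mapsto T_{12}$ is a strict map into this algebra.
\end{proof}

For $x \in \B(H)$, we define
\begin{equation} \label{eq.rho}
\begin{split}
\rho(x) &= (1 \ot U)V^*(x \ot 1)V(1 \ot U^*) \\
&= (J \ot J)V(JxJ \ot 1)V^*(J \ot J) = Z^*(1 \ot x)Z \; ,
\end{split}
\end{equation}
the last equality being a consequence of Equation~\eqref{eq.flip}. For $\cX \subset \B(H)$, put $\Phi(\cX) = [(\om \ot \io)\rho(\cX)]$.

\begin{lemma} \label{lem.rho}
The following holds.
\begin{itemize}
\item[a)] For any Hilbert space $K$, $\io \ot \rho$ is a strict map from $\B(K) \ot P$ to $\M(\K(K \ot H) \ot A^\circ)$.
\item[b)] $\Phi(F) = \Phi(A) = D^\circ$.
\item[c)] $[AD]=A$ and $[D^\circ B] = B$.
\item[d)] $\Phi(A^\circ F) = \Phi(A^\circ) = A^\circ$.
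\end{itemize}
\end{lemma}
\begin{proof}
{\it a)} Let $x \in \B(K) \ot P$ and $T = V_{23}x_{12}V_{23}^*$. Since $x_{12}$ commutes with $Y_{24}$, Equation~\eqref{eq.XY} gives $(\io \ot \io \ot \ga)(T) = T \ot 1$. So the last leg of $T$ lies in $M \cap P = \al(M_1)$. Moreover, $(\io \ot \io \ot \de)(T) = V_{23}T_{124}V_{23}^*$. By Lemma~\ref{lem.cont}, $x \mapsto T$ is a strict map into $\M(\K(K \ot H) \ot A)$. We conclude by the second formula in \eqref{eq.rho} and $JPJ=P$.

{\it b)} As $\rho(y) = y \ot 1$ for $y \in \Mh'$, we have $\Phi(F) = \Phi(A)$. We now argue as in \cite{BSV}, Proposition~5.6. Equation~\eqref{eq.XY} gives $V_{23}^*X_{13}V_{23} = V_{23}^*X_{12}^*V_{23}X_{12}$. When we slice the first two legs, the last factor $X_{12}$ is absorbed in the functional. Hence,
$$[(\om \ot \io)(V^*(A \ot 1)V)] = [(\om \ot \io)(V^*(1 \ot A)V)] = \Jh D \Jh \; .$$
Conjugating by $U$, we find $\Phi(A) = D^\circ$.

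{\it c)} By a), $[(\K \ot A^\circ)\rho(A)] = \K \ot A^\circ$. The last formula in \eqref{eq.rho} and $[AB]=B$ give $[\rho(A)(\K \ot B)] = \K \ot B$. Slice both equalities and use b).

{\it d)} For $a \in A$, we have $\rho(a^\circ) = (J \ot J)\de(a)(J \ot J)$. So, $[(\K \ot 1)\rho(A^\circ)] = \K \ot A^\circ$. This yields $\Phi(A^\circ) = A^\circ$ and $\Phi(A^\circ F) = [A^\circ \Phi(F)] = [A^\circ D^\circ] = A^\circ$.
\end{proof}

In order to pass from $B$ to $F$, we would like to integrate over the normal subgroup. The following homomorphism is a bounded substitute for this integration.

From now on, $K = H \ot \ell$. Let $\cV \in \B(K) \ot M$ and $\cY \in \B(K) \ot M_2$ be the amplifications of $V$ and $Y$ in their first leg. Define $\pi : \B(H_2) \to \B(K)$ by $\pi(z) = u_2(U_2^*zU_2 \ot 1)u_2^*$, so that $\cY = (\pi \ot \io)(\Si W_2 \Si)$. We obtain two normal, unital $^*$-homomorphisms from $\B(H)$ to $\B(K \ot H)$:
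$$\ga^\pi(x) = (\pi \ot \io)(\Si \ga(x) \Si) \quad\text{and}\quad \Theta(x) = \cV \, \ga^\pi(x) \, \cV^* \; .$$

\begin{lemma} \label{lem.theta}
The range of $\Theta$ lies in $\B(K) \ot P$. We have $\Theta(a^\circ) = 1 \ot a^\circ$ for all $a \in A$, and
\begin{equation} \label{eq.theta}
[(\K(K) \ot A) \, \Theta(B)] = \K(K) \ot F \; .
\end{equation}
\end{lemma}
\begin{proof}
We have $(\ga \ot \io)\ga(x) = (\io \ot \de_2)\ga(x) = (W_2^*)_{23}\ga(x)_{13}(W_2)_{23}$. Applying $\pi$ to the third leg and moving that leg to the front, we get
$$(\io \ot \ga)\ga^\pi(x) = \cY_{13}^* \, \ga^\pi(x)_{12} \, \cY_{13} \; .$$
Since $(\io \ot \ga)(\cV) = \cV_{12}\cY_{13}$, it follows that $\Theta(x)$ is fixed by $\io \ot \ga$. This is the first statement.

For $x \in P$, we have $\Theta(x) = \cV(1 \ot x)\cV^*$. As $A^\circ \subset P \cap M'$, the second statement follows. For $y \in \Sh$, we have $V(1 \ot \Jh y \Jh)V^* = (J \ot \Jh)\deh(y)(J \ot \Jh)$. Hence,
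\begin{equation} \label{eq.thetaSc}
[(\K(K) \ot 1)\Theta(\Sc)] = \K(K) \ot \Sc \; .
\end{equation}
Consider the unitary
$$T = (\io \ot \Theta)(V) = \cV_{23} \, V_{13} \, (\io \ot \pi)(Y)_{12} \, \cV_{23}^*$$
on $H \ot K \ot H$. Its last leg lies in $M \cap P = \al(M_1)$. Because $\cV_{24}$ and $V_{13}$ commute,
$$(\io \ot \io \ot \de)(T) = \cV_{23}V_{13} \; T_{124} \; \cV_{23}^* \; .$$
By Lemma~\ref{lem.cont}, $T \in \M(\K(H \ot K) \ot A)$. Therefore,
$$[(\K(K) \ot A)\Theta(S)] = [(\om \ot \io \ot \io)((\K \ot \K(K) \ot A)T)] = \K(K) \ot A \; .$$
Together with Equation~\eqref{eq.thetaSc}, this proves Equation~\eqref{eq.theta}.
\end{proof}

For a trivial normal subgroup, the next result is Lemma~5.5 of \cite{BSV}.

\begin{proposition} \label{prop.E}
We have $E = [A^\circ B]$.
\end{proposition}
\begin{proof}
Put $E_0 = [A^\circ B]$. The spaces $[A^\circ S]$, $[A^\circ \Sc] = JFJ$ and $[S\Sc]$ are \cst-algebras. So $E_0$ is a \cst-algebra, and $A^\circ$, $S$ and $\Sc$ multiply it non-degenerately. As $\ga$ is trivial on $A^\circ$, we have $[EA^\circ]=E$. Lemma~\ref{lem.E} then gives $[EE_0]=E$.

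For $x \in \B(K) \ot P$, Equation~\eqref{eq.rho} gives $x_{13} = Z_{23} \, (\io \ot \rho)(x) \, Z_{23}^*$. By Lemma~\ref{lem.rho}~a), $\B(K) \ot P$ is therefore contained in $\M(\K(K) \ot E_0)$, and the inclusion is strict. The unitary $\cV$ belongs to the same multiplier algebra. Since $\ga^\pi(x) = \cV^*\Theta(x)\cV$, we conclude that $\ga^\pi$ is a strict map from $\B(H)$ to $\M(\K(K) \ot E_0)$. So,
$$[\ga^\pi(\K)(\K(K) \ot E_0)] = \K(K) \ot E_0 \; .$$
Slicing the first leg gives $[EE_0]=E_0$. Hence $E=E_0$.
\end{proof}

\begin{proposition} \label{prop.D}
The conditions $A \cap D \neq \{0\}$, $A \subset D$ and $E \subset B$ are equivalent. Moreover, $A=D$ if and only if $E=B$.
\end{proposition}
\begin{proof}
We know that $E = [A^\circ B]$ and $B = [D^\circ B]$. So $A \subset D$ implies $E \subset B$, and $A=D$ implies $E=B$. For the converses, we deduce from Lemma~\ref{lem.theta} that
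\begin{equation} \label{eq.descent}
[(\K(K) \ot A) \, \Theta(\cX^\circ B)] = \K(K) \ot [\cX^\circ F] \quad\text{for every subset } \cX \subset A \; .
\end{equation}
If $E=B$, this gives $[A^\circ F] = F$. Applying $\Phi$, we get $A = D$ by Lemma~\ref{lem.rho}.

Suppose now that $A \cap D \neq \{0\}$ or that $E \subset B$. In both cases, there is a non-zero $a \in A$ with $a^\circ B \subset B$. It remains to deduce that $A \subset D$. By Equation~\eqref{eq.descent}, $a^\circ F \subset F$. So, $\cI = [\Sc a^\circ F]$ is contained in both $F$ and $[A^\circ F]$, whence $\Phi(\cI) \subset D^\circ \cap A^\circ$.

We claim that $\cI$ is $\sigma$-weakly dense in $P$. Its closure is a right ideal of $P$. So it equals $qP$, where $q$ is the projection onto $[\Sc a^\circ H]$. This subspace is invariant under $\Mh'$, so that $q \in \Mh$. Also, $(1-q)a^\circ = 0$. Since $1 \ot a^\circ$ commutes with $V$, we get $\deh(1-q)(1 \ot a^\circ) = 0$. Thus $(\io \ot \om_\xi)\deh(1-q) = 0$ for the state $\om_\xi$ given by a unit vector in the range of $a^\circ$. The right invariant weight of $(\Mh,\deh)$ is faithful, and it is invariant on all positive elements (\cite{KV2}, Section~3). Hence $q=1$, which proves the claim.

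Let $\mu$ be a bounded functional on $A^\circ$ vanishing on $\Phi(\cI)$. By Lemma~\ref{lem.rho}~a), the functionals $(\om \ot \mu)\rho$ on $P$ are strongly$^*$ continuous on bounded sets, and so they are normal. They vanish on $\cI$, hence on $P$. Therefore $\mu$ vanishes on $\Phi(A^\circ) = A^\circ$. By the Hahn-Banach theorem, $A^\circ = \Phi(\cI) \subset D^\circ$.
\end{proof}

We arrive at the main theorem.

\begin{theorem} \label{main}
Let $(M,\de)$ be any extension of l.c.\ quantum groups, with normal subgroup $(M_2,\de_2)$. Let $A \subset M$ be the \cst-algebra of the quotient and let $D = [(\om \ot \io)(V(1 \ot A)V^*)]$.
\begin{itemize}
\item[a)] $(M,\de)$ is regular if and only if $(M_2,\de_2)$ is regular and $D=A$.
\item[b)] $(M,\de)$ is semi-regular if and only if $(M_2,\de_2)$ is semi-regular and $A \cap D \neq \{0\}$. In that case, $A \subset D$.
\end{itemize}
\end{theorem}
\begin{proof}
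By Lemma~\ref{lem.E}, $(M,\de)$ is semi-regular if and only if $\K \subset E \subset B$, and regular if and only if $\K = E = B$. By the same lemma, $\K \subset E$ means that $(M_2,\de_2)$ is semi-regular and $\K = E$ means that it is regular. Now apply Proposition~\ref{prop.D}.
\end{proof}

\section{Cocycle bicrossed products of locally compact groups} \label{sec.groups}

\subsection{The criterion}

Let $G_1,G_2 \subset G$ be a matched pair, and write $p_1(gs) = g$ for $g \in G_1$, $s \in G_2$. Any compatible pair of measurable $2$-cocycles gives a cocycle bicrossed product $(M,\de)$. It is an extension with $M_1 = L^\infty(G_1)$ and $\Mh_2 = L^\infty(G_2)$, see \cite{VV}, Sections~2 and~3.

We number the groups as in \cite{BSV}. Then $H = L^2(G_2 \times G_1)$, $\al(f)(s,g) = f(p_1(sg))$ and, by Definition~2.2 of \cite{VV},
\begin{equation} \label{eq.cocycleV}
V = (\be \ot \io)(w_2) \; (\io \ot \al)(w_1) \; ,
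\end{equation}
where $w_1 \in \B(H) \ot L^\infty(G_1)$ and $w_2 \in L^\infty(G_2) \ot \B(H)$ are the regular representations twisted by the cocycles. All we need to know about these unitaries is the covariance relation $w_2^*(1 \ot \al(f))w_2 = (\io \ot \al)\al(f)$.

\begin{theorem} \label{cocycle}
Whatever the cocycles, $(M,\de)$ is regular if and only if $G_1G_2 = G$, and semi-regular if and only if $G_1G_2$ is open in $G$.
\end{theorem}
\begin{proof}
Let $f \in C_0(G_1)$. The second factor in \eqref{eq.cocycleV} commutes with $1 \ot \al(f)$. Inverting the covariance relation, we get
$$V(1 \ot \al(f))V^* = (\be \ot \al)(\tilde f) \quad\text{with}\quad \tilde f(s,g) = f(p_1(s^{-1}g)) \; .$$
By Lemma~3.5 of \cite{BSV}, the functions $g \mapsto \int h(s)f(p_1(sg)) \, ds$, with $h \in L^1(G_2)$ and $f \in C_0(G_1)$, have closed span $C_0(G/G_2)$. Here, functions on $G/G_2$ are pulled back along the continuous injection $j : G_1 \to G/G_2$, whose range is dense. So, $D = \al(C_0(G/G_2))$, while $A = \al(C_0(G_1))$.

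If $G_1G_2$ is open, $j$ is a homeomorphism onto an open set, by the open mapping theorem for transitive actions. Then $A \subset D$, with equality exactly when $j$ is surjective. Conversely, let $f \in C_0(G/G_2)$ be non-zero with $f \circ j \in C_0(G_1)$, and let $0<c<\|f\|$. The open set $\{|f|>c\}$ has a dense subset contained in a compact subset of $j(G_1)$. So it is contained in $j(G_1)$, and the orbit $j(G_1)$ is open. As the dual of a group is regular, Theorem~\ref{main} finishes the proof.
\end{proof}

\subsection{Large orbits of permutation groups}

The notation of this subsection is independent of the previous one. Let $\cF_d$ be the class of finite groups whose composition factors have order at most $d$. It is closed under subgroups, quotients and extensions. We use three results from finite group theory.

\begin{itemize}
\item[(I)] There is $c=c(d)$ such that a primitive group of degree $m$ in $\cF_d$ has order at most $m^c$ \cite{BCP}.

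\item[(II)] Let $L$ be primitive on a finite set $\Delta$ and let $N \neq 1$ be a normal subgroup that is a direct product of non-abelian simple groups. By the O'Nan-Scott theorem (\cite{DM}, Chapter~4), the factors are isomorphic to one group $T$, and they are partitioned into \emph{cells} of a common size $k$, permuted transitively by $L$, with the following properties. We have $\Delta = \prod_x \Delta_x$, where $L$ permutes the sets $\Delta_x$ as it permutes the cells, and the product $T^k$ of the factors in the cell $x$ acts transitively on $\Delta_x$ and trivially on the other coordinates. If $k \geq 2$, the point stabilizers in $T^k$ are full diagonal subgroups. If $k \geq 3$, the stabilizer of a cell permutes its $k$ factors primitively.

\item[(III)] Let $L \subset GL_n(\mathbb{F}_p)$ be an irreducible, primitive linear group, $Z$ a maximal abelian normal subgroup and $C$ its centralizer. Then $Z$ spans a field with $p^f$ elements and $[L:C] \leq f \leq n$. The generalized Fitting subgroup $F^*(C)$ contains its centralizer in $C$. It is a central product of $Z$, of extraspecial groups of orders $q^{1+2a_q}$ and of $t$ quasisimple groups, with $2^t \prod_q q^{a_q} \leq n$. See \cite{LMM}, Section~2, or \cite{Tr}, Section~2.3.
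\end{itemize}

In (II), an element of $L$ that normalizes each factor of a cell, and is inner on one of them, is inner on all of them. Indeed, after multiplication by an element of $T^k$, it normalizes a diagonal subgroup.

\begin{proposition} \label{prop.finite}
For every $d$ there is $\eps>0$ with the following property. If $G \in \cF_d$ is a transitive permutation group on $\Omega$ and a subgroup $H$ has an orbit with more than $(1-\eps)|\Omega|$ points, then $H$ is transitive.
\end{proposition}
\begin{proof}
Suppose that the property fails for some $\eps \leq 1/2$. Take a counterexample with $|\Omega|$ minimal and let $O$ be the large orbit. We will bound $\eps$ from below in terms of $d$. Since $\eps > 1/|\Omega|$, a bound on $|\Omega|$ is sufficient. Observe that $|\Omega| \leq 2|H|$. Enlarging $H$ and then shrinking $G$, we may assume that $H$ is maximal in $G$.

\smallskip
{\it Reductions.} Call an action of a subgroup of $H$ \emph{homogeneous} if its image lies in a transitive permutation group from $\cF_d$. By minimality, a homogeneous action on fewer than $|\Omega|$ points, with an orbit of density greater than $1-\eps$, is transitive. It follows that

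\smallskip
\noindent $(*)$ \emph{there is no $H$-equivariant surjection onto a homogeneous $H$-set $\Omega'$, with $1<|\Omega'|<|\Omega|$, whose fibres have equal size and are homogeneous under their stabilizers.}

\smallskip
\noindent Indeed, $O$ would map onto $\Omega'$. It would then meet each fibre in a single orbit of the stabilizer, of the same density as $O$, and so it would contain each fibre. In particular, every transitive group in $\cF_d$ containing $H$ is primitive.

Suppose that a subgroup of $H$ permutes the factors of a product, and that each factor is homogeneous under its stabilizer. Then the product is homogeneous: choose a transitive overgroup on one factor in each orbit, transport it to the other factors and adjoin the product of these groups. By a \emph{decomposition}, we mean an identification $\Omega = \prod_{i \in I}\Delta_i$, with $|I|,|\Delta_i| \geq 2$, such that $H$ permutes the factors and each $\Delta_i$ is homogeneous under its stabilizer $H_i$. We claim that

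\smallskip
\noindent $(**)$ \emph{in every decomposition, $H$ is transitive on $I$ and $H_i$ is primitive on $\Delta_i$.}

\smallskip
\noindent If $H$ were intransitive on $I$, the projection to the product over one orbit would contradict $(*)$. Fix $i$ and let $\Gamma_i \subset \Delta_i$ be the $H_i$-orbit of a coordinate of a point of $O$. Let $a$ be its density, and transport $\Gamma_i$ to subsets $\Gamma_j \subset \Delta_j$. The number of coordinates lying in their $\Gamma_j$ is an $H$-invariant function with binomial distribution. It takes a constant value $l \geq 1$ on $O$. For $0<l<|I|$, the binomial probabilities satisfy $\pi_{l-1}\pi_{l+1} \geq \pi_l^2/4$, so that $\pi_l \leq 1/2$. Hence $l=|I|$ and $a^{|I|} > 1-\eps$. By minimality, $H_i$ is transitive on $\Delta_i$. Finally, a non-trivial block system on $\Delta_i$, transported to all factors, would contradict $(*)$.

\smallskip
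{\it First case: there is a decomposition.} Grouping factors, we may assume that $H$ is primitive on $I$. Put $m = |I| \geq 2$ and let $H_0$ be the kernel of the action on $I$. By (I), $2^m \leq |\Omega| \leq 2m^c|H_0|$. So we are done if $|H_0| \leq d!$, and we assume $|H_0| > d!$.

The elements of $H_0$ acting only on $\Delta_i$ form a normal subgroup of $H_i$. It is trivial, since otherwise it would be transitive on $\Delta_i$ for every $i$, and $H$ would be transitive. Next, $H_0$ contains no non-trivial abelian normal subgroup of $H$. Indeed, the images of such a subgroup on the $\Delta_i$ would be transitive. Their product $R$ would be abelian and normalized by $H$. The subgroup would then be normal in the primitive group $RH$, hence transitive.

So the product $N$ of the minimal normal subgroups of $H$ inside $H_0$ is a direct product of non-abelian simple groups, and its centralizer in $H_0$ is trivial. Apply (II) to its image on each $\Delta_i$. We get a hypergraph. Its $r$ vertices are the simple factors of $N$, and its $n$ edges are the cells, those coming from $\Delta_i$ being given the colour $i$. The group $H$ is transitive on the edges, and $\Omega = \prod_x \Delta_x$, the product being over all edges. Each vertex lies in at most one edge of each colour and, by the previous paragraph, in at least two edges.

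The hypergraph is connected. Otherwise its components would give a decomposition. By $(**)$, $N$ would be transitive on each of the factors, and hence on $\Omega$, because different components involve different simple factors. If $k=1$, it follows that $N=T$ and $|H_0| \leq d!$. So $k \geq 2$.

We show that $H_0$ induces a group of order at most $r^{c+1}$ on the vertices. An element of $H_0$ fixing a vertex preserves every edge through it, because it preserves colours. If $k=2$, connectedness then shows that it fixes all vertices, and the order is at most $r$. If $k \geq 3$, then $H$ is transitive on the vertices. Choose a block system with at least two blocks on which $H$ is primitive, and let $L$ be the kernel of the action of $H_0$ on the blocks. By (I), $[H_0:L] \leq r^c$. The stabilizer in $L$ of an edge acts on that edge as a normal subgroup of a primitive group, so trivially or transitively, and in the same way for all edges. The second possibility would make $L$ transitive on the vertices. So an element of $L$ fixing one vertex fixes all of them, and the bound follows.

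By connectedness and the remark preceding the proposition, the kernel of the action of $H_0$ on the vertices has order at most $|\operatorname{Out} T| \, |N|$. Since $m,r \leq kn$, we obtain
$$|H| \leq d! \, (kn)^{2c+1} \, |N| \; .$$
On the other hand, $|\Omega| = |T|^{(k-1)n} = |T|^b|N|$, where, for any edge $x$,
$$b = (k-1)n - r = n \Bigl( k-1-\sum_{v \in x} \frac{1}{\deg v} \Bigr) \; .$$
All degrees are at least $2$, so either $b=0$ or $b \geq kn/12$. The inequality $|\Omega| \leq 2|H|$ therefore bounds $b$ in terms of $d$. An element of $N$ fixing a given point of $\Omega$ is determined by its component in a single simple factor, again by connectedness. So every $N$-orbit has density at least $|T|^{-b-1}$. The complement of $O$ contains such an orbit, whence $\eps > d^{-b-1}$.

\smallskip
{\it Second case: there is no decomposition.} Let $N$ be the socle of the primitive group $G$. It is transitive, so that $G=NH$ by maximality.

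If $N$ is non-abelian, (II) gives a single cell and $N = T^k$. For $k \leq 2$, we have $|\Omega| \leq d$. Let $k \geq 3$. Then $|G| \leq d! \, k^c |N|$ and $H$ is transitive on the $k$ factors. Either all coordinate projections of the proper subgroup $H \cap N$ are proper, or $H \cap N$ is subdirect. In the latter case it is a product of diagonal subgroups of a common length at least $2$. In both cases, $[G:H] = [N:H \cap N] \geq 2^k$. So,
$$|N|/|T| = |\Omega| \leq 2 \, d! \, k^c \, 2^{-k} |N| \; .$$
This bounds $k$, and hence $|\Omega|$.

Finally, let $N = \mathbb{F}_p^n$, with $p \leq d$. The subgroup $H \cap N$ is normal in $G$, hence trivial, and $H$ acts faithfully and irreducibly on $N$. A system of imprimitivity $N = \bigoplus N_i$ would give a decomposition with $\Delta_i = \Omega / \sum_{j \neq i}N_j$. So (III) applies to $H$. The order of $Z$ divides $p^f-1$, and each of its prime factors $q$ is at most $d$. The $q$-adic valuation satisfies
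$$v_q(p^f-1) \leq v_q(p^{2(q-1)f}-1) = v_q(p^{2(q-1)}-1) + v_q(f) \; .$$
Hence $|Z| \leq c'n$ for a constant $c'=c'(d)$, and $|F^*(C)| \leq s := c'n^{3+\log_2 d}$. A group of order at most $s$ has at most $s^{\log_2 s}$ automorphisms. So,
$$2^n \leq |\Omega| \leq 2|H| \leq 2n \, s^{1+\log_2 s} \; .$$
This bounds $n$, and hence $|\Omega| = p^n$.
\end{proof}

For any group $\Pi$, we let $\Pi \times \Pi$ act on $\Pi$ by $(g,s) \cdot x = gxs^{-1}$.

\begin{lemma} \label{lem.profinite}
Let $\Pi$ be a second countable pro-$\cF_d$ group, $Q$ a closed normal subgroup and $\Lambda \subset \Pi \times \Pi$ a closed subgroup. If $O = \Lambda \cdot e$ is contained in $Q$ and has positive Haar measure in $Q$, then it is open in $Q$.
\end{lemma}
\begin{proof}
Let $(\Pi_n)$ be a decreasing basis of open normal subgroups and put $Q_n = Q \cap \Pi_n$. The measure $a_n$ of $OQ_n$ decreases to the measure of $O$, so $a_{n+1}/a_n \to 1$. This ratio is the density of an orbit in $Q_n/Q_{n+1}$ under the stabilizer of $Q_n$ in $\Lambda$. The stabilizer of $Q_n$ in $\Pi \times \Pi$ induces on $Q_n/Q_{n+1}$ a transitive group from $\cF_d$. By Proposition~\ref{prop.finite}, $a_{n+1}=a_n$ for large $n$. So the sequence $OQ_n$ is eventually constant, and its intersection $O$ is open.
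\end{proof}

\subsection{Compactly generated groups}

\begin{theorem} \label{compgen}
Let $G_1,G_2 \subset G$ be a matched pair. Assume one of the following.
\begin{itemize}
\item[a)] One of the groups $G_1$, $G_2$ and $G$ is compactly generated.
\item[b)] $G$ has an open profinite subgroup whose order involves only finitely many primes.
\end{itemize}
Then $G_1G_2$ is open in $G$. Consequently, every cocycle bicrossed product of $G_1$ and $G_2$ is semi-regular.
\end{theorem}
\begin{proof}
The set $G_1G_2$ is the orbit of $e$ under $\Lambda = G_1 \times G_2$. So it suffices to show that it is a neighbourhood of $e$. If $G_1$ is compactly generated, it lies in an open, compactly generated subgroup $G^\flat$, in which $G_1$ and $G_2 \cap G^\flat$ form a matched pair. The same applies to $G_2$. In case a), we may therefore assume that $G$ is compactly generated.

We first construct an open subgroup $G'$, a compact normal subgroup $Q$ of $G'$ and a continuous surjective homomorphism $\kappa$ from $G'$ onto a pro-$\cF_d$ group $\Pi$, such that $G'/Q$ is a Lie group and $Q_0 = Q \cap \ker \kappa$ is normal in $G$.

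In case b), let $G'=Q=\Pi$ be the given subgroup. By the classification of finite simple groups, only finitely many of them have all their prime divisors in a given finite set, so that $\Pi$ is pro-$\cF_d$ for some $d$.

In case a), the quotient of $G$ by its identity component acts vertex-transitively, with compact open stabilizers, on a connected graph of finite valency $\nu$ \cite{Ab,KM}. Let $G' \subset G$ be a vertex stabilizer, $N$ the kernel of the action and $\Pi = G'/N$. The pointwise stabilizers of the balls around the vertex filter $\Pi$, and the successive quotients embed in powers of the symmetric group on $\nu$ letters. So $\Pi$ is pro-$\cF_d$ with $d=\nu!$. The groups $N$ and $G'$ are almost connected, and we apply the Gleason-Yamabe theory \cite{MZ}. The group $N$ has a largest compact normal subgroup $Q_0$, which is therefore normal in $G$, and $N/Q_0$ is a Lie group. The group $G'/Q_0$ has arbitrarily small compact normal subgroups $Q/Q_0$ with Lie quotient. Since $N/Q_0$ has no small subgroups, we can choose $Q$ such that $Q \cap N = Q_0$.

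Put $\Lambda' = \Lambda \cap (G' \times G')$ and $\Lambda_Q = \{\lambda \in \Lambda' \mid \lambda \cdot e \in Q\}$. As $\Lambda'$ has countable index in $\Lambda$, the orbit $\Lambda' \cdot e$ has positive measure. The group $\Lambda'$ permutes the cosets of $Q$ in $G'$ and respects their normalized Haar measures. So this orbit has the same measure in every coset that it meets. Consequently, $\Lambda_Q \cdot e$ has positive measure in $Q$. The map $\lambda \mapsto \lambda \cdot e$ is continuous and injective. Pulling back the measure, we get a non-zero, finite, left invariant Borel measure on $\Lambda_Q$. So $\Lambda_Q$ is compact.

The same argument applies with $(G,Q_0)$ instead of $(G',Q)$, and then the orbit has full measure. So $G_1G_2 \cap Q_0$ is compact and of full measure in $Q_0$. Hence $Q_0 \subset G_1G_2$, and therefore
$$O := (\Lambda_Q \cdot e) Q_0 = \Lambda_Q \cdot Q_0 \subset G_1G_2 \; .$$
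Lemma~\ref{lem.profinite}, applied to $\kappa(Q)$ and $(\kappa \times \kappa)(\Lambda_Q)$, shows that $O$ is open in $Q$.

The image of $\Lambda'$ in $G'/Q \times G'/Q$ is closed, so it is a Lie group. Its orbit through $e$ in $G'/Q$ has positive measure and is therefore open. It follows that the orbit map $\Lambda' \to G'/Q$ is open. Let $x_n \to e$ in $G'$. For large $n$, we can choose $\lambda_n \in \Lambda'$, tending to the identity, with $\lambda_n^{-1} \cdot x_n \in Q$. These elements tend to $e$, so they eventually belong to $O$. Thus $x_n \in G_1G_2$ for large $n$, as required. The last statement follows from Theorem~\ref{cocycle}.
\end{proof}

\section{Examples} \label{sec.ex}

As in \cite{BSV} and \cite{Fi}, we take restricted products of $p$-adic matched pairs and apply the Borel-Cantelli lemma. The new feature is that all our local pairs are regular. Semi-regularity is lost because of ramification.

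Let $\cP$ be an infinite set of primes with $\sum_{p \in \cP} 1/p < \infty$ and choose any integers $n_p \geq 2$. Let $L_p = \Q_p(\varpi_p)$, where $\varpi_p^{n_p}=p$. This is a totally ramified extension of degree $n_p$, with ring of integers $\cO_p = \Z_p[\varpi_p]$. Let $G$ be the restricted product over $\cP$ of the groups $GL_{\Q_p}(L_p) \cong GL_{n_p}(\Q_p)$, relative to the stabilizers of the lattices $\cO_p$. Letting $L_p^\times$ act by multiplication, we define closed subgroups
$$G_1 = \{ g \in G \mid g_p \in L_p^\times \text{ for all } p \} \; , \quad G_2 = \{ g \in G \mid g_p(1) = 1 \text{ for all } p \} \; .$$

\begin{proposition} \label{uhf}
The groups $G_1,G_2 \subset G$ form a matched pair. For the bicrossed product with trivial cocycles, the full and the reduced crossed product $S \rtimes \Sh$ coincide, and
$$S \rtimes \Sh \cong \K(\ell^2(\mathbb{N})) \ot \bigotimes_{p \in \cP} M_{n_p}(\C) \; .$$
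In particular, this \cst-algebra is simple and the quantum group is not semi-regular. Every stabilized UHF algebra arises in this way.
\end{proposition}
\begin{proof}
Clearly $G_1 \cap G_2 = \{e\}$. The group $GL_{n_p}(\Q_p)$ is transitive on the non-zero vectors, and $GL_{n_p}(\Z_p)$ is transitive on the primitive ones. So $G/G_2$ is the restricted product of the spaces $L_p \setminus \{0\}$ relative to $\cO_p \setminus p\cO_p$. Normalize the additive Haar measures so that these last sets have measure $1$. The product measure is then quasi-invariant under $G$. The complement of $\cO_p^\times$ in $\cO_p \setminus p\cO_p$ has measure at most $1/p$. By the Borel-Cantelli lemma, almost every point has all but finitely many of its coordinates in $\cO_p^\times$, that is, it lies in the image of $G_1$. So we have a matched pair.

Let $\cZ$ be the restricted product of copies of $\Z$ relative to the sets $I_p = \{0,\ldots,n_p-1\}$. Put $Q = \prod \cO_p^\times$ and $\Gamma = \bigoplus_{p \in \cP} \Z$. Writing elements of $L_p^\times$ as a unit times a power of $\varpi_p$, we identify $G_1$ with $Q \times \Gamma$ and $G/G_2$ with $Q \times \cZ$. The action is by translation.

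By Propositions~3.8 and~3.10 of \cite{BSV}, $S \rtimes \Sh \cong (G_1 \times G_2) \ltimes C_0(G)$ for both the full and the reduced crossed product. After inversion, we may let $G_1$ act on the left and $G_2$ on the right. Rieffel's argument, recalled in the proof of Proposition~3.13 of \cite{BSV}, gives a Morita equivalence with
$$G_1 \ltimes C_0(G/G_2) \cong \K(L^2(Q)) \ot \bigl(\Gamma \ltimes C_0(\cZ)\bigr) \; ,$$
compatible with the maps from full to reduced crossed products. Since $G_1$ is abelian, these maps are isomorphisms.

For a finite set $\cP_0 \subset \cP$, consider the translations supported in $\cP_0$, together with the functions $f \ot \bigotimes_{p \notin \cP_0} 1_{I_p}$, $f \in c_0(\Z^{\cP_0})$. Their products span a copy of $\bigotimes_{p \in \cP_0}\K(\ell^2(\Z))$ in $\Gamma \ltimes C_0(\cZ)$. These copies have dense union, and the inclusions are given by tensoring with the projections $1_{I_p}$, of rank $n_p$. So $\bigotimes_p M_{n_p}(\C)$ is a full corner of $\Gamma \ltimes C_0(\cZ)$.

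Finally, the continuous map $G \to G/G_2 \to Q$ is $Q$-equivariant and invariant under $\Gamma \times G_2$. It splits off a tensor factor $\K(L^2(Q))$ from $(G_1 \times G_2) \ltimes C_0(G)$. So $S \rtimes \Sh$ is stable, and the isomorphism follows from \cite{BGR}.
\end{proof}

\section{Concluding remarks} \label{sec.concl}

\subsection{Subgroups and quotients}

The proof of Lemma~\ref{lem.E} only uses the embedding $\be$. It therefore shows that regularity and semi-regularity pass to every closed quantum subgroup, normal or not, and by duality to every quotient. For semi-regularity, this was observed in \cite{BV}, in the proof of Proposition~9.3. For the regularity of open subgroups, see \cite{Ki}. In particular, the conditions of Theorem~\ref{main} force the quotient to be regular, respectively semi-regular.

Proposition~\ref{prop.D} also gives information when the normal subgroup is not semi-regular. If $A \cap D \neq \{0\}$, then $E$ is an ideal of $B$, so that $S_2 \rtimes_{\rm r} \Sh_2$ is stably isomorphic to an ideal of $S \rtimes_{\rm r} \Sh$. If the quotient is compact, then $1 \in A \cap D$ and $D \subset [AD] = A$. Hence $A=D$, and the two crossed products are stably isomorphic.

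\subsection{Two questions}

For matched pairs of groups, the cocycles have no influence on regularity or semi-regularity. For a cocycle matching of two general quantum groups, Theorem~\ref{main} applies to each choice of cocycles, but we have not determined whether the outcome can depend on that choice. Neither do we know which simple \cst-algebras, beyond those of Proposition~\ref{uhf} and $\K$, occur as $S \rtimes_{\rm r} \Sh$. For instance, can this crossed product be purely infinite?

\end{document}
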